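\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[title]{appendix}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\bar{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$V$-Stability at Every Step Size:\\ An $A$-Stability Barrier for Numerical Schemes for SDEs}
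\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic theta method with $\theta\ge1/2$ reproduces the mean-square stability of every linear system of SDEs at every step size. We prove that this is a privilege of the second moment. For every $p\ne2$, and for almost-sure stability, no consistent Runge--Kutta scheme that is symmetric in the sign of the noise has the corresponding property, whatever its order, its number of stages and its degree of implicitness. For each scheme we construct a family of linear SDEs with a common Lyapunov function on which the scheme grows exponentially, at step sizes that resolve all the coefficients. More generally, $A$-stability in a moment $p\ne2$ forces a scheme to integrate scalar noise exactly, and to integrate the drift either exactly or with order one. For $p<1$ and for almost-sure stability, order one is excluded too. For every $p\ge1$, a scheme of exponential type is $A$-stable.
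\end{abstract}

\section{Introduction}

The purpose of this article is to decide whether a standard numerical scheme can inherit the Lyapunov stability of an SDE with no restriction on the step size and no knowledge of the Lyapunov function. For linear ODEs the answer is yes. It is the content of Dahlquist's $A$-stability \cite{Da}, and Runge--Kutta schemes of every order have this property. We show that for linear SDEs Runge--Kutta schemes can achieve this in mean square and in no other moment.

Let $W$ be an $m$-dimensional Wiener process and consider
\begin{equation}\label{sde}
\td X_t=AX_t\,\td t+\sum_{j=1}^mB_jX_t\,\td W^j_t,\qquad X_0\in\RR^d,
\end{equation}
with real matrices $A,B_j$ and diffusion operator
\[
\LL V(x)=\langle\nabla V(x),Ax\rangle+\frac12\sum_j\langle B_jx,V^{(2)}(x)B_jx\rangle .
\]
By Khasminskii's theory \cite{Kh}, the $p$-th moment of $X_t$ decays exponentially if and only if there is a function $V$, positive and smooth away from the origin and homogeneous of degree $p$, such that
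\begin{equation}\label{LV}
\LL V\le-\rho V\quad\text{for some }\rho>0 .
\end{equation}
Condition \eqref{LV} with any $p>0$ also gives almost-sure exponential stability.

Szpruch and Zh\=ang \cite{SZ} asked when a numerical scheme preserves \eqref{LV} for a general $V$. They obtained positive results for tamed and projected Euler schemes, also for nonlinear equations, with parameters tuned to $V$ and $\rho$. Later work on explicit schemes includes \cite{LMY,WHL,JM}. In \cite{HMY,Mao} almost-sure and small-moment stability are preserved for step sizes below a threshold that depends on the equation. The usual way to remove such a threshold is to use an implicit scheme. For $p=2$ this succeeds: see \cite{SM,Hi} for scalar equations, \cite{MS} for nonlinear systems and \cite{AVZ} for schemes of weak order two.

For $p\ne2$ the literature consists mainly of stability regions of particular schemes on the scalar test equation. These have been studied for the theta method \cite{Hi,BH}, for diagonally implicit Runge--Kutta schemes \cite{DR}, for predictor--corrector schemes \cite{PS} and for balanced schemes \cite{Sc,AB}. Buckwar and Kelly \cite{BK} argued that scalar equations are not sufficient as test problems and introduced test systems. We know of no earlier result that either constructs or excludes a Runge--Kutta scheme that is $A$-stable on systems in a sense other than mean square.

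The obstruction that we find is the following. Add to \eqref{sde} a fast rotation, generated by a matrix $S$, which does not affect its stability. A scheme does not reproduce the rotation exactly, and its error acts like an extra term in the equation, typically a drift $aS^nX$. If $S$ is differentiation on trigonometric polynomials, this is a differential operator of order $n$. Langer and Maz'ya \cite{LM} proved that operators of order above two cannot generate $L^p$-contractions unless $p=2$. A loss of contractivity does not by itself imply instability, however. Deterministic contractivity barriers such as \cite{Sp} leave $A$-stability untouched, since the latter depends only on the spectrum. Our main step is to show that multiplicative noise closes this gap. We build an autonomous linear SDE whose $p$-th moment measures the $L^p$ norm of a prescribed function.

The main contributions are these:
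\begin{itemize}[noitemsep]
\item Runge--Kutta schemes cannot be $A$-stable in the $p$-th moment for any $p\ne2$, nor in the almost-sure sense (Corollary \ref{cor:rk}).
\item For general one-step schemes and $p\ne2$ there is an order barrier. Unless the drift is integrated exactly, its order is one and $p\ge1$ (Corollary \ref{cor:order}).
\item The failure occurs with a fixed Lyapunov function, with fixed rates of decay and growth, and with $hA$ and $\sqrt hB_j$ tending to zero (Theorem \ref{th:main}).
\end{itemize}

Section \ref{sec:main} states the barrier and derives it from the existence of a suitable test equation, which is constructed in Section \ref{sec:test}. Section \ref{sec:pos} shows by examples that neither $p=2$ nor the exact exponentials can be removed from the list of exceptions. Two lemmas are proved in the appendices.

\section{$A$-Stability of One-Step Schemes}\label{sec:main}

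We write $|\cdot|$ for the Euclidean norm and for the operator norm. For a random vector or matrix $Y$ we put
\[
\|Y\|_p=(\E|Y|^p)^{1/p}\quad(p>0),\qquad\|Y\|_0=\exp\E\log|Y| .
\]
The index $p=0$ will always refer to almost-sure stability. Applied to \eqref{sde}, the schemes that we consider take the form
\begin{equation}\label{scheme}
\bx_{k+1}=R_k(Z)\bx_k,\qquad Z=(Z_0,\dots,Z_m)=(hA,\sqrt hB_1,\dots,\sqrt hB_m),
\end{equation}
where the $R_k(Z)$ are independent copies of a random matrix $R(Z)$.

\begin{definition}
Equation \eqref{sde} is \emph{$p$-stable} if, for every $X_0$, the quantity $\E|X_t|^p$ (for $p>0$), or almost surely $|X_t|$ (for $p=0$), decays exponentially. A scheme is \emph{$p$-$A$-stable} if, for all $d$ and $m$, every $p$-stable equation, every $h>0$ and every $\bx_0$, we have $\E|\bx_k|^p\to0$ (for $p>0$) or $\bx_k\to0$ a.s. (for $p=0$).
\end{definition}

A first example shows that a single scheme is easily defeated, but that the scalar equation cannot yield a general barrier.

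\begin{example}
Let $\td X=\lambda X\td t+\mu X\td W$ with $\lambda,\mu\in\CC$. For $\mu=\ii$ and $\lambda=-\frac12-\varepsilon$ we have $|X_t|=e^{-\varepsilon t}|X_0|$. The drift-implicit Euler scheme gives
\[
\E|R|^4=\frac{1+2h+3h^2}{(1+h/2+\varepsilon h)^4},
\]
which exceeds $1$ when $h$ and $\varepsilon/h$ are small. So this scheme is not $4$-$A$-stable. On the other hand, the rational scheme
\[
R=\frac{1+\mu\Delta W/2}{1-\mu\Delta W/2}\cdot\frac1{1-h(\lambda-\mu^2/2)}
\]
has $\E\log|R|=-\log|1-h(\lambda-\mu^2/2)|$, by the symmetry of $\Delta W$. It is therefore almost surely stable for every $h$ whenever the scalar equation is.
\end{example}

\subsection{Conditions on the Scheme}

For a word $w=w_1\cdots w_l$ in the letters $0,\dots,m$ let $|w|=l$ and $Z^w=Z_{w_1}\cdots Z_{w_l}$. Let $\#_jw$ be the number of occurrences of $j$ in $w$, and put $|Z|=\max_j|Z_j|$.

\begin{assumption}\label{ass}
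For each $m$ there are real random variables $c_w$, with moments of all orders and $c_\emptyset=1$, such that the following hold.
\begin{enumerate}[label=\roman*),noitemsep]
\item \emph{Expansion.} For all $d$ and $N$, as $Z\to0$,
\[
\PP\Big(\Big|R(Z)-\sum_{|w|\le N}c_wZ^w\Big|>|Z|^N\Big)=O(|Z|^N).
\]
\item \emph{Consistency.} $\E c_0=1$, and $\E c_j=0$, $\E[c_jc_l]=\delta_{jl}$, $\E c_{jl}=0$ for $j,l\ge1$.
\item \emph{Symmetry.} The joint law of the $c_w$ with letters in $\{0,1\}$ does not depend on $m$. For each $j\ge2$, the joint law of the $c_w$ with letters in $\{0,1,j\}$ is unchanged when $c_w$ is multiplied by $(-1)^{\#_jw}$.
\item \emph{Invertibility} (required only for $p=0$). For each $d$, $\E(\log^+|R(Z)^{-1}|)^2$ is bounded for $Z$ near $0$.
\end{enumerate}
\end{assumption}

Condition iii) says that noises with zero coefficient have no effect and that $W^j$ and $-W^j$ are treated alike. Condition iv) excludes schemes that achieve almost-sure stability by occasionally resetting the state to $0$.

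A \emph{Runge--Kutta scheme} is one of the form
\begin{equation}\label{rk}
H_l=\bx_k+\sum_{j=0}^m\sum_{l'=1}^s\alpha^j_{ll'}Z_jH_{l'}\quad(1\le l\le s),\qquad\bx_{k+1}=\bx_k+\sum_{j=0}^m\sum_{l=1}^s\beta^j_lZ_jH_l .
\end{equation}
Here $s$ may depend on $m$, and $\alpha,\beta$ are random, have moments of all orders and are drawn afresh at each step. On linear equations this form includes explicit, drift-implicit and fully implicit schemes, strong and weak ones, in It\^o or Stratonovich form. It also includes It\^o--Taylor and Rosenbrock schemes. The next lemma, proved in Appendix \ref{app:rk}, shows that for the usual random inputs only ii) and iii) need to be checked.

\begin{lemma}\label{lem:rk}
Every Runge--Kutta scheme satisfies i). It satisfies iv) if its coefficients are bounded, or if they are polynomials in finitely many Brownian increments and iterated integrals.
\end{lemma}

The barrier depends only on how the scheme treats the equations $\td X=\lambda X\td t$ and $\td X=\lambda X\circ\td W^1$. Putting $z=h\lambda$ in the first and $z=\sqrt h\lambda$ in the second gives two formal power series,
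\[
r_0(z)=\sum_{w\in\{0\}^*}c_wz^{|w|},\qquad r_1(z)=\sum_{w\in\{0,1\}^*}c_w\Big(\frac{z^2}2\Big)^{\#_0w}z^{\#_1w}.
\]

\begin{definition}
Let $r$ be $r_0$ or $r_1$, and write $\log r(z)=\sum_{k\ge1}a_kz^k$. We call $r$ \emph{exact} if $a_k=0$ a.s. for all $k\ge2$. Otherwise let $k_0\ge2$ be the first index at which this fails. The \emph{defect} of $r$ is the triple $(n,a,b)$ given by
\[
n=\min\big(\{2k_0\}\cup\{k\ge2:\E a_k\ne0\}\big),\qquad a=\E a_n,\qquad b=\|a_{k_0}\|_2\,\one_{\{n=2k_0\}} .
\]
\end{definition}

Thus $(a,b)\ne(0,0)$, and $b=0$ unless $n$ is even and $n\ge4$. If $r_0$ is deterministic, it is the classical stability function and $n-1$ is its order. For $r_1$ we have $a_2=c_0/2+c_{11}-c_1^2/2$. Consistency gives $\E a_2=0$, so that
\begin{equation}\label{n3}
n\ge3\quad\text{whenever $r=r_1$.}
\end{equation}

\subsection{The Barrier}

\begin{theorem}\label{th:main}
Let $p\in[0,\infty)\setminus\{2\}$ and let Assumption \ref{ass} hold. Suppose that $r\in\{r_0,r_1\}$ is not exact, and that its defect satisfies $n\ge3$ or $p<1$. Then there are matrices $A,B_2,\dots,B_m$, a skew-symmetric matrix $S$, numbers $\kappa,\rho,c>0$, and a function $V$ with the following properties. The function $V$ is positive and smooth away from $0$, and homogeneous of degree $q>0$, where $q=p$ if $p>0$.
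\begin{enumerate}[label=\alph*)]
\item For every $\omega\in\RR$, the equation
\begin{equation}\label{test}
\td X=AX\td t+\sum_{j\ge2}B_jX\td W^j+\begin{cases}\omega SX\,\td t,&r=r_0,\\ \omega SX\circ\td W^1,&r=r_1,\end{cases}
\end{equation}
satisfies $\LL V\le-\rho V$. In particular it is $p$-stable.
\item Let $h$ be sufficiently small and $\delta=(\kappa h)^{1/n}$. Take $\omega=\delta/h$ if $r=r_0$, and $\omega=\delta/\sqrt h$ if $r=r_1$. Then, for every $\bx_0\ne0$, the scheme applied to \eqref{test} satisfies
\[
\E|\bx_k|^p\ge c\,e^{\rho kh}|\bx_0|^p\quad(p>0),\qquad\liminf_{k\to\infty}\frac{\log|\bx_k|}{kh}\ge\rho\quad\text{a.s.}\quad(p=0).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rk}
No Runge--Kutta scheme satisfying Assumption \ref{ass} is $p$-$A$-stable for any $p\in[0,\infty)\setminus\{2\}$.
\end{corollary}
\begin{proof}
For each sample, $r_1$ is a rational function. If it were exact it would equal $e^{c_1z}$, which forces $c_1=0$ a.s. and contradicts $\E c_1^2=1$. Now use \eqref{n3} and Theorem \ref{th:main}.
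\end{proof}

For general schemes the theorem immediately gives the following.

\begin{corollary}\label{cor:order}
Let a scheme satisfy Assumption \ref{ass} and be $p$-$A$-stable for some $p\ne2$. Then $r_1$ is exact. Moreover, either $r_0$ is exact, or $p\ge1$ and $r_0$ has $n=2$. In particular, a deterministic stability function $r_0(z)\ne e^z$ must have order one, and is impossible for $p<1$ and for almost-sure stability.
\end{corollary}

\begin{remark}
In b) we have $|Z|=O(\delta)\to0$. Since the scheme depends on $Z$ only, rescaling the equation gives counterexamples for every prescribed $h$. Hence no condition of the form $|Z|\le c$, with $c$ depending only on $p$, $d$ and $m$, restores stability.
\end{remark}

\begin{remark}
For $r=r_0$ the noise matrices are fixed and only the oscillation $\omega S$ grows. This case covers the trapezoidal rule and all Gauss and Radau formulae of order at least two, even if the noise is integrated exactly. They lose stability at $h^{n-1}\omega^n=\kappa$, the scale at which their error on the oscillation ceases to be small. For $p<1$ the same is true of the drift-implicit Euler scheme.
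\end{remark}

\begin{remark}
For even $p\ge4$, the function $V$ constructed below is a convex, positive definite form of degree $p$. It belongs to $\bar{\mathcal V}^p_{1/p}$, the most regular class of Lyapunov functions in \cite{SZ}. So even within that class, implicitness cannot replace a step-size condition that depends on the equation.
\end{remark}

\subsection{Proof of the Barrier}

Let $S$ be skew-symmetric. We call a linear SDE \emph{$S$-invariant} if its drift matrix commutes with $S$ and, for every $t$, there is an orthogonal matrix $O$ with $e^{tS}B_je^{-tS}=\sum_lO_{lj}B_l$ for all $j$. Conjugation by $e^{tS}$ then preserves the law of the fundamental matrix $\Phi$.

Given a defect $(n,a,b)$, the \emph{$\kappa$-perturbation} of the equation is obtained by adding
\begin{equation}\label{pert}
\kappa aS^nX\,\td t+\sqrt\kappa\,bS^{n/2}X\circ\td\beta ,
\end{equation}
where $\beta$ is a new independent Wiener process. The perturbed equation is again $S$-invariant. We denote its fundamental matrix by $\Phi^\kappa$ and its diffusion operator by $\LL^\kappa$. The following result is proved in Section \ref{sec:test}.

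\begin{proposition}\label{prop:test}
Let $p\in[0,\infty)\setminus\{2\}$, and let $(n,a,b)$ be a defect with $n\ge3$ or $p<1$. There are $S$, an $S$-invariant linear SDE, and $\kappa,q,T_1,T_2>0$, with $q=p$ if $p>0$, such that
\[
\sup_{|x|=1}\|\Phi_{T_1}x\|_q<1<\inf_{|x|=1}\|\Phi^\kappa_{T_2}x\|_p .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the equation from Proposition \ref{prop:test} and number its noises $2,\dots,m$. Let $\Psi(x)=|x|^p$ if $p>0$, and $\Psi(x)=\log|x|$ if $p=0$. Put
\[
V(x)=\int_0^{T_1}\E|\Phi_tx|^q\,\td t,\qquad U(x)=\int_0^{T_2}\E\Psi(\Phi^\kappa_tx)\,\td t .
\]
Fundamental matrices and their inverses have moments of all orders, so $V$ and $U$ are smooth away from $0$. By the Markov property,
\[
\LL V(x)=\E|\Phi_{T_1}x|^q-|x|^q,\qquad\LL^\kappa U(x)=\E\Psi(\Phi^\kappa_{T_2}x)-\Psi(x).
\]
Hence, for some $c>0$,
\begin{equation}\label{VU}
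\LL V\le-cV,\qquad\LL^\kappa U\ge cU\quad(p>0),\qquad\LL^\kappa U\ge c\quad(p=0).
\end{equation}
Both functions are invariant under $e^{tS}$. The last term of \eqref{test} therefore contributes nothing to $\LL V$, which proves a).

For b) we expand one step. We have $Z_j=\sqrt hB_j$ for $j\ge2$, and
\[
(Z_0,Z_1)=(hA+\delta S,\,0)\quad\text{or}\quad(Z_0,Z_1)=(hA+\tfrac12\delta^2S^2,\,\delta S),
\]
according as $r=r_0$ or $r=r_1$. Note that $\sqrt h=O(\delta)$. Let $R'$ be the sum in i) with $N=2n+1$, and let $Y=e^{-a_1\delta S}R'-I$. In what follows, $O(\cdot)$ for random matrices holds in every moment. Sorting the words by the power of $\sqrt h$ that comes from $A$ and the $B_j$ gives
\[
Y=F+\sqrt h\sum_{j\ge2}G_j+h\Big(c_0A+\sum_{j,l\ge2}c_{jl}B_jB_l\Big)+O(h\delta).
\]
Here $F$ agrees, up to $O(\delta^{N+1})$, with the Taylor polynomial of degree $N$ in $\delta$ of $\exp(\sum_{k\ge2}a_k\delta^kS^k)-I$. The term $G_j=c_jB_j+O(\delta)$ collects the words with one letter $j$ and all other letters in $\{0,1\}$.

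By the definition of the defect, $F=O(\delta^{k_0})=O(\sqrt h)$ and
\[
\E F=\kappa h\,(a+\tfrac12b^2)S^n+O(h\delta),\qquad\E[F\otimes F]=\kappa h\,b^2S^{n/2}\otimes S^{n/2}+O(h\delta).
\]
The sign change in iii) fixes $F$ and reverses $G_j$. Hence $\E G_j=0$ and $\E[F\otimes G_j]=0$. Together with ii) this yields $Y=O(\sqrt h)$ and
\begin{align*}
\E Y&=h\big(A+\kappa(a+\tfrac12b^2)S^n\big)+o(h),\\
\E[Y\otimes Y]&=h\Big(\sum_jB_j\otimes B_j+\kappa b^2S^{n/2}\otimes S^{n/2}\Big)+o(h).
\end{align*}
These are the coefficients of $\LL^\kappa$.

Let $\Omega_h$ be the event that $|R-R'|\le|Z|^N$ and $|Y|\le1/4$. Then $\PP(\Omega_h^c)=o(h^2)$. By the invariance of $U$, on $\Omega_h$ we have $U(Rx)=U(x+Yx+O(\delta^N))$ for $|x|=1$. Taylor's formula now gives, uniformly for $|x|=1$,
\begin{equation}\label{step}
\E\big[(U(Rx)-U(x))\one_{\Omega_h}\big]=h\LL^\kappa U(x)+o(h).
\end{equation}

If $p>0$, then $U\ge0$ and $U$ is comparable to $|x|^p$. By \eqref{VU}, \eqref{step} and homogeneity, $\E U(Rx)\ge(1+ch/2)U(x)$ for all $x$ when $h$ is small. Iteration proves b).

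If $p=0$, then $U(x)-T_2\log|x|$ is bounded and homogeneous of degree $0$. The increment $U(Rx)-U(x)$ is bounded on $\Omega_h$, and it is at least $-C(1+\log^+|R^{-1}|)$ on $\Omega_h^c$. By iv), the Cauchy--Schwarz inequality and \eqref{step}, it dominates a random variable with mean at least $ch/2$ and second moment bounded uniformly in $x$. The strong law for martingale differences gives $\liminf_kU(\bx_k)/k\ge ch/2$ a.s., which proves b).
\end{proof}

\section{Construction of the Test Equation}\label{sec:test}

We prove Proposition \ref{prop:test} in three steps. First we find a time-dependent equation whose gain over one cycle is an $L^p$ norm on the circle. Next we embed $K$ cycles in an autonomous equation of size polynomial in $K$, using Erlang's method of stages. Finally a weak random feedback turns the transient growth $e^{cK}$ into instability. The last step is in the spirit of the Kreiss matrix theorem and of \cite{HM}.

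It is convenient to use complex state spaces, on which $S$ is skew-Hermitian, and some complex Wiener processes $\zeta$, normalised by $\E|\zeta_1|^2=1$. Taking real and imaginary parts gives an equation of the form \eqref{sde}. If $\xi$ is a standard complex Gaussian variable, Jensen's formula gives $\E\log|x+y\xi|=\E\log\max(|x|,|y\xi|)$. Hence
\begin{equation}\label{gauss}
\|x+y\xi\|_p\ge\|x+y\xi\|_0\ge\max(|x|,c|y|),\qquad x,y\in\CC .
\end{equation}

For a trigonometric polynomial $u$ let
\[
u_t=\exp\big(at\,\partial^n+b\beta_t\,\partial^{n/2}\big)u .
\]
The norm $\|u_t\|_p$ is taken with respect to the product of $\PP$ and the uniform distribution on the circle. The construction starts from the next lemma, proved in Appendix \ref{app:lp}. For $b=0$ and $p\ge1$ it is a periodic version of the theorem of Langer and Maz'ya \cite{LM}.

\begin{lemma}\label{lem:lp}
Under the hypotheses of Proposition \ref{prop:test} there are a real trigonometric polynomial $u$ and $t_0>0$ with $\|u_{t_0}\|_p>\|u\|_p$.
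\end{lemma}

Replacing $u(\phi)$ by $u(2\phi)$ and $t_0$ by $2^{-n}t_0$, we may assume that $u$ has only even frequencies, bounded by an even number $N$.

\subsection{One Cycle}

Let $P$ be the space of complex polynomials of degree at most $N$ in $y\in\RR^2$, with a rotation-invariant inner product. Let $S$ generate the rotations on $P$, and let $S=0$ on all scalar variables introduced below.

We identify a homogeneous polynomial of degree $N$ with its restriction to the unit circle, where $S$ acts as $\partial$. These restrictions are the trigonometric polynomials with even frequencies bounded by $N$, and each such frequency occurs in $\cos^N\phi$. Hence there is a linear map $\mathcal M$ on $P$ that commutes with $S$, annihilates the polynomials of degree less than $N$, and sends $y_1^N$ to $u$.

Let $w$ be a planar Wiener process and $\zeta$ a complex one. Fix $\varepsilon,g>0$ and an integer $L$. A \emph{cycle} consists of four phases, of lengths $1,1,L,1$.
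\begin{enumerate}[noitemsep]
\item \emph{Rest.} The state is a scalar $s$, which stays constant.
\item \emph{Write.} The state becomes $(f,s,s')=(s,s,0)\in P\times\CC^2$. It evolves by $\td f=y_1f\circ\td w^1+y_2f\circ\td w^2$, terms of degree above $N$ being discarded.
\item \emph{Hold.} The polynomial $f$ is replaced by $\mathcal Mf$, and the state stays constant.
\item \emph{Read.} The state evolves by $\td f=\partial_1f\circ\td w^1+\partial_2f\circ\td w^2$ and $\td s'=\varepsilon s\,\td\zeta$. At the end it is replaced by the scalar $g\,(f(0)+s')$.
\end{enumerate}
Every phase is $S$-invariant and every switching map commutes with $S$. A cycle multiplies $s$ by a random \emph{gain}. We denote it by $\Gamma_\kappa$ when \eqref{pert} is added in every phase, so that $\Gamma_0$ is the unperturbed gain.

\begin{lemma}\label{lem:cycle}
There are $\varepsilon,g,L,\kappa$ and $q>0$, with $q=p$ if $p>0$, such that $\|\Gamma_0\|_q<1<\|\Gamma_\kappa\|_p$. Both gains have moments of all orders and a bounded density on $\CC$.
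\end{lemma}
\begin{proof}
Let $\gamma$ and $\gamma'$ be the increments of $w$ in phases 2 and 4. Their angles $\phi,\phi'$ are uniform, and independent of each other and of $|\gamma|,|\gamma'|$. Start from $s=1$, with $\kappa=0$. Phase 2 produces $f=\sum_{l\le N}\langle\gamma,y\rangle^l/l!$, so that $\mathcal Mf=|\gamma|^Nu(\cdot-\phi)/N!$ on the circle. Phase 4 translates this polynomial by $\gamma'$. Therefore
\[
\Gamma_0=g(\Gamma+\varepsilon\xi),\qquad\Gamma=\frac{|\gamma|^N|\gamma'|^N}{N!}\,u(\phi'-\phi),
\]
where $\xi$ is a standard complex Gaussian variable independent of $\Gamma$.

Let $\Gamma'$ be the same expression with $u_{t_0}$ in place of $u$. Independence gives $\|\Gamma'\|_p/\|\Gamma\|_p=\|u_{t_0}\|_p/\|u\|_p>1$. By the reverse Fatou lemma we can fix $\varepsilon$ so small that $\|\Gamma+\varepsilon\xi\|_p<\|\Gamma'\|_p$.

Now take $\kappa=t_0/L$ and let $L\to\infty$. In phase 3 the perturbation acts, in law, as $u\mapsto u_{t_0}$. In phases 2 and 4 it tends to zero. Thus $\Gamma_\kappa=g(\Gamma^{(L)}+\varepsilon\xi)$, where $\Gamma^{(L)}$ is independent of $\xi$ and converges in law to $\Gamma'$. The function $x\mapsto\E\Psi(x+\varepsilon\xi)$ is continuous and bounded below. So Fatou's lemma and \eqref{gauss} give $\liminf_L\|\Gamma_\kappa\|_p\ge g\|\Gamma'\|_p$.

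Fix $L$ large, and then choose $g$ so that $\|\Gamma_0\|_p<1<\|\Gamma_\kappa\|_p$. If $p=0$, use that $\|\Gamma_0\|_q\to\|\Gamma_0\|_0$ as $q\to0$. The term $\varepsilon\xi$ provides the bounded densities.
\end{proof}

These parameters are now fixed, and $\ell=L+3$ is the length of a cycle. Constants $c,C>0$ may depend on them and on the order of the moment considered, but not on the integer $K$ below.

Suppose that the four switching times of a cycle are each moved by at most $2\vartheta\le1/4$. Let $\Delta$ be the supremum of the absolute change in the gain. By Kolmogorov's criterion, the fundamental matrices of the phases and their inverses are H\"older continuous of order $1/4$ on bounded intervals, and their H\"older norms have all moments. Hence, with or without the perturbation,
\begin{equation}\label{jitter}
\|\Delta\|_{p'}\le C\vartheta^{1/4}\quad\text{for every }p'<\infty .
\end{equation}
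The gain and $\Delta$ depend only on the Brownian increments during phases 2--4, extended by $1/4$ at both ends. We call this interval the \emph{window} of the cycle. Windows of successive cycles are disjoint, because of the rest phase.

\subsection{An Autonomous Chain}

Let $K$ be large, and put $\vartheta=K^{-16}$ and $\nu=K^{35}$. Take $K$ successive cycles, followed by a final rest phase. Replace each phase of length $l$ by $l\nu$ \emph{compartments}, each a copy of the state space of that phase. Let $H$ be the orthogonal sum of all compartments.

The \emph{chain} is the following autonomous equation on $H$. The component $X_i$ in compartment $i$ obeys the equation of its phase, with the additional drift $\nu(X_{i-1}-X_i)$. Here $X_{i-1}$ is passed through the switching map if $i$ is the first compartment of a phase, and the very first compartment receives no input. All compartments use the same Wiener processes.

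The chain is $S$-invariant, and its $\kappa$-perturbation is the chain built from the perturbed phases. Write $\Theta(t,s)$ and $\Theta^\kappa(t,s)$ for the two flows. Let $v$ be the unit vector of the first compartment. Let $\lambda(X)$ be the sum of the components in the final rest phase, so that $|\lambda(X)|\le\sqrt\nu\,|X|$. Put $T=K\ell+1/2$ and
\[
J=\Big(\frac1\vartheta\int_0^\vartheta|\lambda(\Theta^\kappa(T,s)v)|^2\,\td s\Big)^{1/2}.
\]

\begin{lemma}\label{lem:chain}
For all large $K$:
\begin{enumerate}[label=\alph*),noitemsep]
\item $\|\Theta(t,0)\|_q\le K^C$ for all $t\ge0$, and $\|\Theta(t,0)\|_q\le K^Ce^{-t}$ for $t\ge2(K\ell+1)$;
\item $\|\max(J,e^{-T})\|_p\ge e^{cK}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a unit vector supported in one compartment. Let a \emph{clock} $\sigma$ start in that compartment and advance at the jumps of an independent Poisson process of rate $\nu$. Run the phases from $x$, switching whenever the clock enters a new phase. Let $x^\sigma_t\in H$ be the resulting state, placed in the compartment that the clock occupies at time $t$. Set $x^\sigma_t=0$ once the clock has left the chain.

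Averaging the equation for $x^\sigma$ over the clock replaces the jumps by their compensator, which gives the chain equation. By uniqueness,
\[
\Theta(t,0)x=\E^\sigma x^\sigma_t ,
\]
where $\E^\sigma$ averages over the clock only. The same holds for $\Theta^\kappa$. For every fixed clock path and every $p'<\infty$, independence of increments gives $\|x^\sigma_t\|_{p'}\le e^{C(K+t)}$.

Call the clock \emph{regular} if it leaves every phase within $\vartheta$ of the mean time for doing so. Each such time is a sum of at most $(K\ell+1)\nu$ exponential variables of mean $1/\nu$. By Chernoff's bound, the clock is irregular with probability at most $CKe^{-c\vartheta^2\nu/K}\le e^{-c'K^2}$. By Minkowski's inequality, for $t\le2(K\ell+1)$,
\begin{equation}\label{irr}
\big\|\E^\sigma\big[|x^\sigma_t|\one_{\{\sigma\text{ irregular}\}}\big]\big\|_{p'}\le e^{-cK^2}.
\end{equation}

a) Define the windows using the mean switching times, and let $t\le2(K\ell+1)$. For all regular clocks simultaneously,
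\[
|x^\sigma_t|\le Q\,Q'\prod_j\big(|\Gamma_{0,j}|+\Delta_j\big).
\]
The product runs over the cycles whose windows lie inside $[0,t]$. The factors $Q$ and $Q'$ account for the at most two windows that contain $0$ or $t$. Each is bounded by a constant times a product of suprema of the phase flows over that window, so its moments are bounded.

All the factors are independent. By Lemma \ref{lem:cycle} and \eqref{jitter}, $\||\Gamma_0|+\Delta\|_q\le1$ for large $K$. With \eqref{irr} this gives $\|\Theta(t,0)x\|_q\le C$.

For $t\ge2(K\ell+1)$, the clock is still in the chain with probability at most $e^{-c\nu t}$. Hence $\|\Theta(t,0)x\|_q\le e^{C(K+t)-c\nu t}\le e^{-t}$. Summing over a basis of $H$, whose dimension is at most $K^C$, proves a).

b) Now let $\Gamma_j$ and $\Delta_j$, $1\le j\le K$, refer to the perturbed cycles started at time $0$. Put
\[
G_j=\{\Delta_j\le K^{-2},\ |\Gamma_j|\ge4/K\},\qquad G=\bigcap_jG_j .
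\]
By \eqref{jitter} and the bounded density, $\PP(G_j^c)\le CK^{-2}$.

Start from $v$ at a time $s\in[0,\vartheta]$. A regular clock then switches within $2\vartheta$ of the scheduled times, and it is in the final rest phase at time $T$. On $G$ its total gain equals $(1+e)\prod_j\Gamma_j$, where $|e|\le(1+\frac1{4K})^K-1<0.3$. Averaging over the clock and using \eqref{irr}, we get
\begin{equation}\label{J}
J\ge\frac12\prod_j|\Gamma_j|-J'\quad\text{on }G,\qquad\text{where }\|J'\|_{p'}\le e^{-cK^2}\text{ for each fixed }p' .
\end{equation}

Let $p>0$. By independence, $\|\one_G\prod_j\Gamma_j\|_p=\|\one_{G_1}\Gamma_1\|_p^K$. Since $\|\one_{G_1}\Gamma_1\|_p\to\|\Gamma_\kappa\|_p>1$ as $K\to\infty$, b) follows from \eqref{J}.

Let $p=0$. The event $G'=G\cap\{J'\le K^{-K}\}$ has probability tending to $1$, and on it $J\ge\frac14\prod_j|\Gamma_j|$. Since $\log|\Gamma_\kappa|$ is square integrable,
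\[
\E\log\max(J,e^{-T})\ge\E\Big[\one_{G'}\sum_j\log|\Gamma_j|\Big]-\log4-T\,\PP(G'^c)=K\log\|\Gamma_\kappa\|_0-o(K).\qedhere
\]
\end{proof}

\subsection{Feedback}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $X^1,X^2,\dots$ be orthonormal coordinates on $H$, and let $\zeta^0,\zeta^1,\dots$ be new independent complex Wiener processes. For $0\le\eta\le1$ consider the equation for $z=(y,X)\in\CC\oplus H$ given by
\begin{equation}\label{closed}
\td y=-y\,\td t+\eta\sum_{i\ge1}X^i\,\td\zeta^i,\qquad\td X=(\text{chain terms})+\eta\,y\,v\,\td\zeta^0 .
\end{equation}
It is $S$-invariant, because $Sv=0$ and a unitary change of $(\zeta^i)_{i\ge1}$ preserves its law.

The dimension, the number of noises and the norms of the coefficients are all at most $K^C$. We may therefore choose $\tau=K^{-C_1}$ such that $\tau(|A|+\sum_j|B_j|^2)\le1$, where $A,B_j$ are the coefficients of \eqref{closed} or of its $\kappa$-perturbation.

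\emph{Stability.} Let $\Phi$ be the fundamental matrix of \eqref{closed}, and let $\Phi^\circ$ be the one for $\eta=0$. Standard moment estimates on $[0,\tau]$ give $\|\Phi_\tau-\Phi^\circ_\tau\|_q\le K^C\eta$.

With $s=\min(q,1)$, the functional $\|\cdot\|_q^s$ is subadditive, and it is submultiplicative on independent factors. By Lemma \ref{lem:chain} a),
\[
\alpha:=\sum_{l\ge0}\|\Phi^\circ_{l\tau}\|_q^s\le K^C .
\]
Write $\Phi_{l\tau}$ as a product of $l$ independent copies of $\Phi^\circ_\tau+(\Phi_\tau-\Phi^\circ_\tau)$ and multiply out. Grouping the terms by the number $j$ of differences gives
\[
\sum_{l\ge0}\|\Phi_{l\tau}\|_q^s\le\sum_{j\ge0}\alpha^{j+1}(K^C\eta)^{sj}.
\]
We fix $\eta=K^{-C_2}$, with $C_2$ so large that this sum is finite. Then $\|\Phi_{T_1}\|_q<1$ for some $T_1$.

\emph{Instability.} Start the $\kappa$-perturbation of \eqref{closed} at time $-\tau$ from a unit vector $z_{-\tau}$. Let $z'=(y',X')$ be the solution obtained when $\zeta^0$ is switched off outside $[0,\vartheta]$ and the $\zeta^i$, $i\ge1$, are switched off outside $[-\tau,0]$. We claim that
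\begin{equation}\label{psh}
\|z_T\|_p\ge\|z'_T\|_p .
\end{equation}
This is a subharmonicity argument of the kind used by Herman \cite{He}. Multiply the increments that are to be switched off by a parameter $\mu\in\CC$. The solution $z_T(\mu)$ is a power series in $\mu$ whose $j$-th coefficient has $L^2$ norm at most $M^j/\sqrt{j!}$, for some $M$ depending on $K$. So it is a.s. entire. Its law depends only on $|\mu|$, by rotation invariance of the complex increments. The functions $|\cdot|^p$ and $\log|\cdot|$ are plurisubharmonic. Averaging over $|\mu|=1$ and comparing with $\mu=0$ proves \eqref{psh}.

On $[-\tau,0]$ the process $X'$ solves the perturbed chain equation. By It\^o's formula and the choice of $\tau$, we have $\E\log|X'_s|\ge\log|X_{-\tau}|-C$ on this interval. Given $X'$, the variable $y'_0$ is complex Gaussian with mean $e^{-\tau}y_{-\tau}$ and variance $\eta^2\int_{-\tau}^0e^{2s}|X'_s|^2\td s$. By \eqref{gauss} and Jensen's inequality,
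\[
\|y'_0\|_p\ge\|y'_0\|_0\ge c\max\big(|y_{-\tau}|,\ \eta\sqrt\tau\,|X_{-\tau}|\big)\ge K^{-C}.
\]

For $t\ge0$ we have $y'_t=e^{-t}y'_0$, and variation of constants gives
\[
\lambda(X'_T)=\lambda(\Theta^\kappa(T,0)X'_0)+\eta y'_0\int_0^\vartheta e^{-s}\lambda(\Theta^\kappa(T,s)v)\,\td\zeta^0_s .
\]
Given all the noises except $\zeta^0$, this is complex Gaussian with standard deviation at least $e^{-1}\eta\sqrt\vartheta\,|y'_0|J$. Moreover $|z'_T|\ge e^{-T}|y'_0|$, and $y'_0$ is independent of $J$. Hence \eqref{gauss} and Lemma \ref{lem:chain} b) give
\[
\|z'_T\|_p\ge K^{-C}\|y'_0\|_p\,\|\max(J,e^{-T})\|_p\ge K^{-C'}e^{cK},
\]
uniformly in the initial unit vector. For large $K$ the right-hand side exceeds $2$. By \eqref{psh}, the proposition holds with $T_2=T+\tau$.
\end{proof}

\section{$A$-Stable Schemes}\label{sec:pos}

The two results of this section are not difficult, and the first is known. They show that the main exceptions in Corollaries \ref{cor:rk} and \ref{cor:order} do occur.

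\subsection{Theta Schemes}

\begin{proposition}[cf.\ \cite{Hi,MS}]
For $\theta\ge1/2$, the Runge--Kutta scheme
\[
\bx_{k+1}=\bx_k+hA\big((1-\theta)\bx_k+\theta\bx_{k+1}\big)+\sum_jB_j\bx_k\Delta W^j_{k+1}
\]
is $2$-$A$-stable.
\end{proposition}
\begin{proof}
If \eqref{sde} is $2$-stable, then $V(x)=\int_0^\infty\E|\Phi_tx|^2\td t$ is a positive definite quadratic form with $\LL V=-|x|^2$. Also $e^{tA}=\E\Phi_t\to0$, so $I-\theta hA$ is invertible. For $Y_k=(I-\theta hA)\bx_k$, expanding the square gives
\[
\E V(Y_{k+1})=\E V(Y_k)+h\,\E\LL V(\bx_k)+(1-2\theta)h^2\,\E V(A\bx_k).
\]
Hence $\sum_k\E|\bx_k|^2<\infty$.
\end{proof}

\subsection{Exponential Schemes}

Let $\xi=\Delta W/\sqrt h$, and let $\xi'$ be an independent standard Gaussian vector. Writing $\E'$ for the average over $\xi'$, define the Wick exponential
\begin{equation}\label{wick}
R(Z)=\E'\exp\Big(Z_0+\sum_{j\ge1}(\xi_j+\ii\xi'_j)Z_j\Big).
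\end{equation}
It satisfies Assumption \ref{ass} i)--iii), with $c_0=1$, $c_j=\xi_j$ and $c_{jl}=(\xi_j\xi_l-\delta_{jl})/2$. Both $r_0=e^z$ and $r_1=e^{\xi_1z}$ are exact. The proof below identifies \eqref{wick} with the conditional mean given the increments, the optimal approximation considered by Clark and Cameron \cite{CC}.

\begin{proposition}
For the scheme \eqref{wick} started at $X_0$, we have $\E V(\bx_k)\le\E V(X_{kh})$ for every convex $V\ge0$ and all $h,k$. In particular, it is $p$-$A$-stable for every $p\ge1$.
\end{proposition}
\begin{proof}
For $y\in\RR^m$ let $M_y=\exp(\langle y,W_h\rangle-|y|^2h/2)$. Girsanov's theorem gives $\E[\Phi_hM_y]=\exp(hA+h\sum_jy_jB_j)$. A Gaussian shift, followed by the mean value property in the variable $\xi+\ii\xi'$, gives the same value for $\E[RM_y]$. By uniqueness of Laplace transforms, $R=\E[\Phi_h\mid W_h]$. Independence of the steps then shows that $\bx_k$ is the conditional mean of $X_{kh}$ given the increments. Jensen's inequality completes the proof.
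\end{proof}

\begin{remark}
Some cases are not decided here. For $p<1$ and for almost-sure stability, Theorem \ref{th:main} does not cover schemes for which both $r_0$ and $r_1$ are exact, such as Magnus schemes. For $p\ge1$, $p\ne2$, we have not shown that the order-one exception in Corollary \ref{cor:order} is attained. Multistep schemes are not treated, and the dimension of our test equations is large. Finally, damping that depends on the norms of the coefficients or on $V$, as in taming and projection, lies outside Assumption \ref{ass}.
\end{remark}

\begin{appendices}

\section{Proof of Lemma \ref{lem:lp}}\label{app:lp}

\paragraph{The case $p\ge1$.} Here $n\ge3$. Put $a'=a+b^2/2$, so that $\E u_t=e^{ta'\partial^n}u$.

Suppose first that $a'=0$, so that $b\ne0$. Take $u(\phi)=\sin\phi+\cos\phi-1$, which has $u(0)=0$ and $u^{(n/2)}(0)\ne0$. Each $u_t(\phi)$ is a martingale, so $\E|u_t(\phi)|^p\ge|u(\phi)|^p$. At $\phi=0$ the martingale is not constant, so the inequality is strict. By continuity it is strict near $0$, and the lemma follows.

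If $a'\ne0$, Jensen's inequality reduces the problem to the case $b=0$, $a\ne0$. Suppose that $e^{ta\partial^n}$ is an $L^p$-contraction on real trigonometric polynomials for all $t\ge0$. Its adjoint has the same form, so by duality we may assume $1\le p<2$. Let $f(x)=|x|^{p-1}\operatorname{sgn}x$. Differentiating at $t=0$ gives
\[
a\,I(u)\le0,\qquad I(u)=\int_{-\pi}^\pi f(u)\,u^{(n)}\,\td\phi .
\]
By approximation this extends to all smooth periodic $u$ with finitely many zeros.

Fix such a function $u^*$ with $u^*(\phi)=\phi$ on $[-1,1]$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\int f\chi^{(n)}\ne0$. For $1<p<2$, any nonzero $\chi\ge0$ supported in $(0,1)$ will do, as $f^{(n)}$ has constant sign there. For $p=1$, take $\chi^{(n-1)}(0)\ne0$. For small $|\varepsilon|$, the function $x+\varepsilon\chi(x)$ has the sign of $x$, and
\[
j(\varepsilon):=\varepsilon\int f(x+\varepsilon\chi(x))\,\chi^{(n)}(x)\,\td x=\varepsilon\int f\chi^{(n)}+o(\varepsilon).
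\]
So we can choose $\varepsilon$ with $a\,j(\varepsilon)>0$. For $0<s<1$, a change of variables gives
\[
I\big(u^*+\varepsilon s\chi(\cdot/s)\big)=I(u^*)+s^{p+1-n}j(\varepsilon).
\]
Since $p+1-n<0$, letting $s\to0$ gives a contradiction.

\paragraph{The case $0\le p<1$.} The map $u\mapsto u_t$ multiplies $e^{\ii\phi}$ by a number $\mu_t$ with
\[
\log|\mu_t|=At+B\beta_t,\qquad A=a\operatorname{Re}\ii^n,\quad B=b\operatorname{Re}\ii^{n/2}.
\]

If $A>0$, take $u=\cos$. Then $\|u_t\|_p\ge\|\mu_t\|_0\|u\|_p=e^{At}\|u\|_p$.

If $A<0$, or if $A=0\ne B$, take $u=1+\cos$. Strict concavity gives $\|u\|_p<1$. The mean of $\Psi(1+x\cos\phi)$ over the circle is continuous in $x\ge0$, is bounded below, and tends to infinity with $x$. If $A<0$, then $\mu_t\to0$ a.s., and $\liminf_t\|u_t\|_p\ge1$ by Fatou's lemma. If $A=0\ne B$, then $\PP(|\mu_t|>M)\to1/2$ for every $M$, and $\|u_t\|_p\to\infty$.

In the remaining case $A=B=0$, either $n$ is odd, or $a=0$ and $n/2$ is odd. Then $e^{\ii k\phi}$ is multiplied by $\exp(\ii k^l\tau_t)$, where $l\ge3$ and $\tau_t$ is a nonzero multiple of $t$ or of $\beta_t$. Let
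\[
u^\psi(\phi)=1+\varepsilon\big(\cos\phi+\cos(2\phi+\psi)\big).
\]
Then $u^\psi_t$ is a translate of $u^{\psi+(2^l-2)\tau_t}$. The mean of $(u^\psi-1)^3$ is $\frac34\varepsilon^3\cos\psi$, the lower moments do not depend on $\psi$, and $\Psi'''(1)\ne0$. Hence $\|u^\psi\|_p$ is not constant in $\psi$ when $\varepsilon$ is small. Starting from a minimising $\psi$ gives $\|u^\psi_t\|_p>\|u^\psi\|_p$ for a suitable $t$.\qed

\section{Proof of Lemma \ref{lem:rk}}\label{app:rk}

Put $\alpha_Z=\sum_j\alpha^j\otimes Z_j$ and $\beta_Z=\sum_j(\beta^j)^\top\otimes Z_j$, and let $e$ be the column of $s$ identity blocks. Then \eqref{rk} reads
\[
R=I+\beta_Z(I-\alpha_Z)^{-1}e .
\]
The Neumann series defines the $c_w$ as polynomials in $\alpha$ and $\beta$. If all the coefficients are at most $|Z|^{-1/(2N+2)}$ in absolute value, the remainder after the words of length $N$ is $O(|Z|^{N+1/2})$. By Markov's inequality, this event fails with probability $O(|Z|^N)$. This proves i).

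For bounded coefficients, $R\to I$ uniformly as $Z\to0$, and iv) is clear. In the other case we use the identity
\[
R^{-1}=I-\beta_Z(I-\alpha_Z+e\beta_Z)^{-1}e .
\]
By Cramer's rule it suffices to bound $\E(\log^-|D|)^2$, where $D=\det(I-\alpha_Z+e\beta_Z)$. This variable lies in a sum of Wiener chaoses of bounded order $M$, and it tends to $1$ in $L^2$ as $Z\to0$. The Carbery--Wright inequality \cite{CW} states that
\[
\PP(|D|\le t\|D\|_2)\le CMt^{1/M},\qquad t>0,
\]
for polynomials $D$ of degree at most $M$ in Gaussian variables, with $C$ universal. It extends to chaoses by $L^2$ approximation, and it gives the required bound. Applied to $\det(I-\alpha_Z)$, it also shows that the stage equations are a.s. solvable for small $Z$.\qed

\end{appendices}

\end{document}
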